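\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A dichotomy for uniqueness pairs]{A dichotomy for uniqueness sets of Dirichlet-type functions with restricted Taylor coefficients}
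\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E22; Secondary: 30H10, 30C15, 11B37.}
\keywords{Dirichlet-type spaces; uniqueness sets; lacunary series; Skolem--Mahler--Lech theorem.}

\begin{abstract}
Let $0\le\alpha\le1$ and $\calN\subseteq\Z_+$, and consider the functions in the Dirichlet-type space $\calD_\alpha$ with Taylor support in $\calN$. We prove that this space has uniqueness sets approaching the circle arbitrarily fast if and only if every non-empty $\calM\subseteq\calN$ admits a trigonometric polynomial $u$ with $0<\sum_{n\in\calM}|u(n)|^2(n+1)^{-\alpha}<\infty$. This replaces the two sufficient conditions of Miheisi and Seco by a characterization, and solves their problems on progressions of critical length and on polynomial orbits. We also obtain a stability estimate which is optimal for $\alpha<1$, and the sharp gap condition in the Hardy space.
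\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

If a sequence in the unit disk $\D$ approaches the circle $\T$ fast enough, then some non-zero function in the Hardy space $H^2$ vanishes on it. The same holds in the Dirichlet space, by a theorem of Shapiro and Shields \cite{SS}. We refer to \cite{EFKMR} for the classical theory of zero sets, and to \cite{ACP,BEK} for recent work.

Miheisi and Seco \cite{MS} discovered that this principle can fail when the Taylor coefficients are required to vanish outside a given set $\calN$, and that the outcome depends on the arithmetic of $\calN$. They gave one condition under which it survives and another under which it fails. Many sets satisfy neither; in $H^2$, the squares are an example. The purpose of this paper is to give a criterion that applies to every $\calN$.

\subsection{The setting and earlier results}

Throughout, $0\le\alpha\le1$. The space $\calD_\alpha$ is the Hilbert space of analytic functions $f(z)=\sum\wh f(n)z^n$ on $\D$ with norm
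$$
\|f\|_\alpha^2=\sum_{n\ge0}(n+1)^\alpha|\wh f(n)|^2 .
$$
Thus $\calD_0=H^2$, and $\calD_1$ is the Dirichlet space. For $\calN\subseteq\Z_+$, let $\calD_{\alpha,\calN}$ be the subspace of functions with $\supp\wh f\subseteq\calN$. Its reproducing kernel is
$$
k^\alpha_{\calN,\lambda}(z)=\sum_{n\in\calN}\frac{\overline\lambda^{\,n}z^n}{(n+1)^\alpha}.
$$
Following \cite{MS}, we call $(\Lambda,\calN)$ a \emph{uniqueness pair} for $\calD_\alpha$ if no non-zero element of $\calD_{\alpha,\calN}$ vanishes on $\Lambda\subseteq\D$.

To our knowledge, the best results on rapidly growing $\Lambda$ are the following two. By \cite[Theorem 1.1]{MS}, no sufficiently fast sequence forms a uniqueness pair with $\calN$ if $\calN$ contains progressions
$$
P(a_k,l_k,q)=\{a_k+jq:\;0\le j<l_k\},\qquad k\ge1,
$$
with $q$ fixed and $l_k/a_k^\alpha\to\infty$. For the second result, call $\{n_1<n_2<\cdots\}$ \emph{$\alpha$-sparse} if it is finite, or if $\alpha>0$ and $\sum(n_k+1)^{-\alpha}<\infty$, or if $\alpha=0$ and $\sum(n_k/n_{k+1})^2<\infty$. Call $\calN$ \emph{locally $\alpha$-sparse} if each of its elements lies in a residue class meeting $\calN$ in an $\alpha$-sparse set. By \cite[Theorem 1.2]{MS}, such a set forms uniqueness pairs with arbitrarily fast sequences $\{\lambda_k\}$, and these tolerate pseudohyperbolic perturbations of size $o((1-|\lambda_k|)^{1/2})$.

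\subsection{Main results}

By a \emph{trigonometric polynomial} we mean a function on $\Z$ of the form
$$
u(n)=\sum_{j=1}^Lc_j\zeta_j^n,\qquad c_j\in\C,\quad\zeta_j\in\T.
$$
The $\zeta_j$ are its \emph{bases}. For $\calM\subseteq\Z_+$ we put
$$
S_\alpha(u,\calM)=\sum_{n\in\calM}\frac{|u(n)|^2}{(n+1)^\alpha}.
$$
We say that $\calM$ is \emph{$\alpha$-rich} if it is non-empty and $S_\alpha(u,\calM)\in\{0,\infty\}$ for every trigonometric polynomial $u$. A set with no $\alpha$-rich subset is \emph{$\alpha$-scattered}.

\begin{theorem}\label{thm:rich}
Suppose that $\calN\subseteq\Z_+$ has an $\alpha$-rich subset. Then there is an increasing sequence $\{t_k\}\subseteq(0,1)$ such that, whenever $\Lambda=\{\lambda_k\}\subseteq\D$ has $|\lambda_k|\ge t_k$ for all large $k$, the functions in $\calD_{\alpha,\calN}$ vanishing on $\Lambda$ form an infinite-dimensional space. In particular, $(\Lambda,\calN)$ is not a uniqueness pair for $\calD_\alpha$.
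\end{theorem}

\begin{theorem}\label{thm:scattered}
Suppose that $\calN\subseteq\Z_+$ is $\alpha$-scattered. Then for every increasing sequence $\{t_k\}\subseteq(0,1)$ there is $\Lambda=\{\lambda_k\}\subseteq\D$, with $|\lambda_k|\ge t_k$ for all $k$, such that $(\Lambda,\calN)$ is a uniqueness pair for $\calD_\alpha$. Moreover, so is $(\wt\Lambda,\calN)$ for every $\wt\Lambda\subseteq\D$ satisfying
\begin{equation}\label{eq:pert}
\inf_{\mu\in\wt\Lambda}\rho(\mu,\lambda_k)=O\big((1-|\lambda_k|)^\eps\big)\quad\text{for some }\eps>0,
\end{equation}
where $\rho$ is the pseudohyperbolic metric. If $\alpha=1$, it is enough that the left-hand side of \eqref{eq:pert} be bounded away from $1$.
\end{theorem}

The hypotheses of these theorems are complementary and their conclusions are incompatible. Hence \emph{each hypothesis is necessary as well as sufficient}. For $\alpha<1$, condition \eqref{eq:pert} is also optimal: when $\calN$ is the set of primes, the power cannot be replaced by a monotone function decaying more slowly than every power (Proposition \ref{prop:sharp}).

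The criterion can be checked in the cases left open in \cite{MS}.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\calN=\bigcup_kP(a_k,l_k,q)$, with $q$ fixed and $l_k\to\infty$. Then $\calN$ has an $\alpha$-rich subset if and only if $\sum_{n\in\calN}(n+1)^{-\alpha}=\infty$. This is the case whenever $\limsup l_k/a_k^\alpha>0$.
\item Let $R\in\Z[x]$ have degree $d\ge1$, with $R(\N)\subseteq\Z_+$. Then $R(\N)$ is $\alpha$-rich for $\alpha\le1/d$, and $\alpha$-scattered for $\alpha>1/d$.
\item For non-integer $t>1$, the set $\{\lfloor k^t\rfloor:k\in\N\}$ is $\alpha$-rich for $\alpha\le1/t$, and $\alpha$-scattered for $\alpha>1/t$.
\end{enumerate}
\end{corollary}

Problem 1 of \cite{MS} asks whether non-uniqueness can fail at the critical length $l_k\simeq a_k^\alpha$, where $\alpha>0$ and $a_k\to\infty$. By (a), it cannot. Problem 2 asks for which $\alpha\le1/d$ a polynomial orbit of degree $d$ admits arbitrarily fast uniqueness sets. By (b), there are none.

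Our last theorem identifies the gap conditions that force fast uniqueness sets in $H^2$. The exponent $2$ in the definition of $0$-sparse sets can be replaced by any other, and no weaker condition of this kind suffices.

\begin{theorem}\label{thm:gaps}
Let $1<g_1\le g_2\le\cdots$. If $\sum g_k^{-p}<\infty$ for some $p>0$, then every set $\{n_k\}\subseteq\N$ with $n_{k+1}/n_k\ge g_k$ for all $k$ is $0$-scattered. Otherwise, some such set is $0$-rich.
\end{theorem}

In particular, Theorem \ref{thm:rich} applies in $H^2$ to certain sets with $n_{k+1}/n_k\to\infty$.

The numbers $t_k$ in Theorem \ref{thm:rich} come from a compactness argument and are not explicit. In Section \ref{subsec:SS} we show that no single choice works for all sets of density one. This also disproves the restricted Shapiro--Shields condition suggested in \cite[Section 2.4]{MS}, even for rich sets.

\subsection{Notation and conventions}

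\begin{enumerate}[label=\arabic*.,itemsep=3pt]
\item We write $\Z_+=\{0,1,\dots\}$ and $\N=\{1,2,\dots\}$. The notation $A\lesssim B$ means $A\le CB$ for a constant $C$.
\item The pseudohyperbolic metric is $\rho(z,w)=|z-w|/|1-\overline wz|$, and $\|f\|_\infty=\sup_\D|f|$.
\item A \emph{residue class} is a set $C=a+q\Z$ with $q\in\N$. Its indicator function $1_C$ is a trigonometric polynomial. Consequently, a residue class which meets an $\alpha$-rich set does so in infinitely many points.
\end{enumerate}

\section{Rich sets}

\subsection{Exponential polynomials}

An \emph{exponential polynomial} is a sequence $x(s)=\sum_jp_j(s)\omega_j^s$, where the sum is finite, the $p_j$ are polynomials, and the $\omega_j$ are distinct non-zero complex numbers. It vanishes on $\Z_+$ only if all the $p_j$ are zero. It is \emph{non-degenerate} if no quotient $\omega_j/\omega_l$ with $j\ne l$ is a root of unity. We use the Skolem--Mahler--Lech theorem \cite{Lech} in the following standard form.

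\begin{theorem}[Skolem--Mahler--Lech]\label{thm:SML}
A non-zero, non-degenerate exponential polynomial has only finitely many zeros in $\Z_+$.
\end{theorem}

Given non-zero $z_1,\dots,z_K\in\C$, call $q\in\N$ \emph{admissible} if it is a multiple of the order of every root of unity among the quotients $z_j/z_l$. In that case every exponential polynomial with bases among $z_1^q,\dots,z_K^q$ is non-degenerate.

We also need an elementary fact. If $u(n)=\sum_{j=1}^Lc_j\zeta_j^n$ is a non-zero trigonometric polynomial with distinct bases, then there is $c>0$ such that
\begin{equation}\label{eq:window}
\max_{0\le l<L}|u(n+l)|\ge c\qquad\text{for all }n\in\Z.
\end{equation}
Indeed, $(u(n+l))_l$ is the image under a fixed invertible Vandermonde matrix of the vector $(c_j\zeta_j^n)_j$, whose norm does not depend on $n$.

\subsection{Proof of Theorem \ref{thm:rich}}

As in the method of Shapiro and Shields, we impose the zeros one at a time by orthogonal projection. There is no usable formula for these projections, so we control them by compactness.

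Fix an $\alpha$-rich set $\calM\subseteq\calN$. For a finite set $E\subseteq\D$, let $V(E)$ be the span of the kernels $k^\alpha_{\calM,\lambda}$, $\lambda\in E$, and let $\Pi_E$ be the orthogonal projection of $\calD_{\alpha,\calM}$ onto $V(E)$. In the next lemma the limit points may coincide, and the coefficients of $g_k$ with respect to the kernels may be unbounded.

\begin{lemma}\label{lem:limits}
Fix $K\in\N$. For $1\le j\le K$, let $\lambda_{k,j}\in\D$ converge to a non-zero limit as $k\to\infty$. Let $g_k\in V(\{\lambda_{k,1},\dots,\lambda_{k,K}\})$ satisfy $\|g_k\|_\alpha\le1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all $K$ limits lie in $\D$, then $\{g_k\}$ is relatively compact in norm.
\item If all $K$ limits lie on $\T$, then $g_k\to0$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_{k,j}=\overline{\lambda_{k,j}}$ and $z_j=\lim_kz_{k,j}$. There are sums $v_k(n)=\sum_jc_{k,j}z_{k,j}^n$ such that $\wh g_k(n)=v_k(n)(n+1)^{-\alpha}$ for $n\in\calM$, and then
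\begin{equation}\label{eq:vk}
\sum_{n\in\calM}\frac{|v_k(n)|^2}{(n+1)^\alpha}=\|g_k\|_\alpha^2\le1.
\end{equation}
Let $q$ be admissible for $z_1,\dots,z_K$. Consider any $0\le a<q$ for which
$$
J=\{s\in\Z_+:\;a+qs\in\calM\}
$$
is non-empty. Since $\calM$ is rich, $J$ is infinite. Set
$$
x_k(s)=v_k(a+qs),\qquad A_k=\max_{0\le s<K}|x_k(s)|.
$$

The sequence $x_k$ satisfies the linear recurrence with characteristic polynomial $\prod_j(X-z_{k,j}^q)$, and these monic polynomials converge to $\prod_j(X-z_j^q)$. Hence any subsequence on which $A_k>0$ has a further subsequence on which $x_k/A_k$ converges pointwise to a non-zero solution $x$ of the limiting recurrence. Such an $x$ is an exponential polynomial with bases among the $z_j^q$, so it is non-degenerate. Along this last subsequence,
\begin{equation}\label{eq:fatou}
0<\sum_{s\in J}\frac{|x(s)|^2}{(a+qs+1)^\alpha}\le\liminf_k\frac1{A_k^2}.
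\end{equation}
The first inequality follows from Theorem \ref{thm:SML}, as $J$ is infinite, and the second from \eqref{eq:vk} and Fatou's lemma. In particular, no subsequence of $\{A_k\}$ tends to infinity, so $\{A_k\}$ is bounded.

(a) The companion matrices $T_k$ of the recurrences converge to a matrix of spectral radius less than $1$. So there is $L\in\N$ with $\|T_k^L\|\le1/2$ for all large $k$. Since $\{A_k\}$ is bounded, $|x_k(s)|\lesssim2^{-s/L}$ uniformly in large $k$. There are finitely many choices of $a$, so for some $r<1$ we have $|\wh g_k(n)|\lesssim r^n$, uniformly in $n$ and in large $k$. This gives relative compactness.

(b) We claim that $A_k\to0$. If not, we obtain a limit $x(s)=\sum_jp_j(s)\omega_j^s$, with $\omega_j\in\T$, for which the sum in \eqref{eq:fatou} is finite. Let $d$ be the largest degree of the $p_j$, let $b_j$ be the coefficient of $s^d$ in $p_j$, and put $y(s)=\sum_jb_j\omega_j^s$. Then $y$ is non-zero and non-degenerate. For $s\ge1$ we have $y(s)=s^{-d}x(s)+O(1/s)$, and so $|y(s)|\le|x(s)|+O(1/s)$. Using Theorem \ref{thm:SML} again, we get
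$$
0<\sum_{s\in J}\frac{|y(s)|^2}{(a+qs+1)^\alpha}<\infty.
$$
Choose $\xi_j\in\T$ with $\xi_j^q=\omega_j$. The last sum equals $S_\alpha(u,\calM)$ for the trigonometric polynomial
$$
u(n)=1_{a+q\Z}(n)\sum_jb_j\xi_j^{n-a}.
$$
This contradicts richness and proves the claim. By the recurrence, $x_k(s)\to0$ for every $s$. Thus every Taylor coefficient of the bounded sequence $\{g_k\}$ tends to zero, and (b) follows.
\end{proof}

It follows that one more point near the circle has little effect on a projection, uniformly in the position of the earlier points.

\begin{lemma}\label{lem:onepoint}
Given $f\in\calD_{\alpha,\calM}$, $K\in\N$ and $\eps>0$, there is $t<1$ such that
$$
\|\Pi_{E\cup\{\lambda\}}f-\Pi_Ef\|_\alpha\le\eps
$$
whenever $t\le|\lambda|<1$ and $E\subseteq\{1/2\le|z|<1\}$ has at most $K$ points.
\end{lemma}

\begin{proof}
Otherwise there are sets $E_k$ as in the statement, points $\lambda_k$ with $|\lambda_k|\to1$, and unit vectors
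$$
h_k\in V(E_k\cup\{\lambda_k\})\ominus V(E_k)
$$
with $|\langle f,h_k\rangle|>\eps$. Passing to a subsequence, we may assume that the $E_k$ have the same size, and that $\lambda_k$ and the (labelled) points of $E_k$ converge in $\overline\D$. Let $I_k$ consist of the points of $E_k$ whose limits lie in $\D$, and let $B_k$ consist of $\lambda_k$ and the other points of $E_k$. Write $h_k=a_k+b_k$, with $a_k\in V(I_k)$ and $b_k\in V(B_k)$.

By Lemma \ref{lem:limits}, after normalization the non-zero $a_k$ lie in a compact set and the non-zero $b_k$ tend weakly to zero. Hence $|\langle a_k,b_k\rangle|\le\eta_k\|a_k\|_\alpha\|b_k\|_\alpha$ with $\eta_k\to0$. Since $h_k\perp a_k$, we have $\|a_k\|_\alpha^2=|\langle a_k,b_k\rangle|$, and therefore
$$
\|a_k\|_\alpha\le\eta_k\|b_k\|_\alpha\le\eta_k(1+\|a_k\|_\alpha).
$$
So $a_k\to0$ in norm and $\{b_k\}$ is bounded. By Lemma \ref{lem:limits}(b), $h_k\to0$ weakly, which is a contradiction.
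\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rich}]
As $\calM$ is infinite, there is an orthonormal sequence $\{\phi_j\}_{j\ge1}$ in $\calD_{\alpha,\calM}$. Choose $1/2\le t_1<t_2<\cdots<1$ so that the conclusion of Lemma \ref{lem:onepoint} holds with $t=t_k$, $K=k$ and $\eps=4^{-k}$ for each of $\phi_1,\dots,\phi_{2k}$.

Suppose that $|\lambda_k|\ge t_k$ for $k\ge m$. The projections $\Pi_{\{\lambda_m,\dots,\lambda_k\}}$ converge strongly to the projection $\Pi$ onto the closed span of the kernels at $\lambda_m,\lambda_{m+1},\dots$. Telescoping from $\Pi_\emptyset=0$ gives
$$
\|\Pi\phi_j\|_\alpha\le\sum_{k\ge m}4^{-k}<\frac1{\sqrt{2m}},\qquad1\le j\le2m.
$$
By Cauchy--Schwarz, $\|\Pi f\|_\alpha<\|f\|_\alpha$ for every non-zero $f$ in the span $W$ of $\phi_1,\dots,\phi_{2m}$. Thus $(I-\Pi)W$ is a $2m$-dimensional space of functions vanishing at every $\lambda_k$ with $k\ge m$. Those which also vanish at $\lambda_1,\dots,\lambda_{m-1}$ form a space of dimension at least $m+1$. Since $m$ may be taken arbitrarily large, the theorem follows.
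\end{proof}

\subsection{Progressions and polynomial orbits}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
If $\sum_{n\in\calN}(n+1)^{-\alpha}<\infty$, then $u=1$ shows that $\calN$ is $\alpha$-scattered. It remains to prove the assertions about richness.

(a) Suppose that the series diverges. Then it diverges over $\calM=\calN\cap(a+q\Z)$ for some $a$. Let $u$ be a trigonometric polynomial which does not vanish identically on $\calM$, and let $L$ and $c$ be given by \eqref{eq:window} for $s\mapsto u(a+qs)$. All but finitely many $n\in\calM$ lie in a progression $P(a_k,l_k,q)\subseteq\calM$ with $l_k\ge L$. For each of these there is $n'\in\calM$ with $|n'-n|\le qL$ and $|u(n')|\ge c$. The map $n\mapsto n'$ has fibres of bounded size, so $S_\alpha(u,\calM)=\infty$. Thus $\calM$ is $\alpha$-rich.

For the last assertion, the largest $\lceil l_k/2\rceil$ elements of $P(a_k,l_k,q)$ tend to infinity with $k$, and contribute at least $l_k/(2a_k^\alpha+2ql_k)$ to the series. If $\limsup l_k/a_k^\alpha>0$, these contributions do not tend to zero, and the series diverges.

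(b) Suppose that $u(R(k_0))\ne0$, and let $q$ be admissible for the bases of $u$. Then $u(R(k_0)+qs)=\sum_jb_j\omega_j^s$ is non-zero and non-degenerate. We have $R(k_0+qm)=R(k_0)+qT(m)$, where $T\in\Z[x]$ has degree $d$. By Weyl's theorem \cite[Chapter 1, Theorem 3.2]{KN}, $\theta T(m)$ is uniformly distributed modulo $1$ for every irrational $\theta$. Expanding the square, we find that
$$
\frac1M\sum_{m=1}^M|u(R(k_0+qm))|^2\longrightarrow\sum_j|b_j|^2>0.
$$
Partial summation gives $\sum_m|u(R(k_0+qm))|^2/m=\infty$. If $\alpha\le1/d$, then $(R(k_0+qm)+1)^\alpha\lesssim m$. As $R$ is at most $d$-to-one, $S_\alpha(u,R(\N))=\infty$.

(c) The sequence $\beta k^t$ is uniformly distributed modulo $1$ for every real $\beta\ne0$ \cite[Chapter 1, Section 3]{KN}. For $\theta\notin\Z$, write $e^{2\pi i\theta\lfloor x\rfloor}=e^{2\pi i\theta x}e^{-2\pi i\theta\{x\}}$, and approximate the second factor in $L^1(0,1)$ by combinations of $e^{2\pi imx}$, $m\in\Z$. Using $\beta=1$ for the error and $\beta=\theta+m$ for the main terms, we see that $e^{2\pi i\theta\lfloor k^t\rfloor}$ has mean value zero. Hence $|u(\lfloor k^t\rfloor)|^2$ has positive mean value for every non-zero $u$, and we conclude as in (b).
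\end{proof}

\subsection{Failure of the restricted Shapiro--Shields condition}\label{subsec:SS}

It is suggested in \cite[Section 2.4]{MS} that uniqueness pairs may have to satisfy
\begin{equation}\label{eq:SS}
\sum_{\lambda\in\Lambda}\|k^\alpha_{\calN,\lambda}\|_\alpha^{-2}=\infty.
\end{equation}
Theorem \ref{thm:scattered} rules this out for scattered sets with unbounded kernels. We show that it also fails for some sets of density one, although by \eqref{eq:window} every such set is $\alpha$-rich.

\begin{proposition}
For every increasing $\{t_k\}\subseteq(0,1)$ there are a set $\calN$ of density one and a sequence $\Lambda=\{\lambda_k\}$, with $|\lambda_k|\ge t_k$, such that $(\Lambda,\calN)$ is a uniqueness pair for every $\calD_\alpha$. If $t_k\to1$ fast enough, then \eqref{eq:SS} fails for this pair.
\end{proposition}

\begin{proof}
Put $M_0=0$. For $m\ge1$ choose, in this order, an integer $q_m>\max(M_{m-1},m2^{m+1})$, a radius $t_{q_1+\dots+q_m}\le r_m<1$, and an integer $M_m>q_m$ with $\sum_{j>M_m}r_m^{j-m}\le1/m$. Let $B_m$ be the set of integers in $[q_m,M_m]$ congruent modulo $q_m$ to one of $0,\dots,m-1$, and set
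$$
\calN=\Z_+\setminus\bigcup_mB_m,\qquad\Lambda=\bigcup_m\{r_m\omega:\;\omega^{q_m}=1\}.
$$
Listing $\Lambda$ in order of $m$ gives $|\lambda_k|\ge t_k$. Each $B_m$ is finite, and $|B_m\cap[0,N]|\le2^{-m-1}N$. So $\calN$ has density one, and $|\calN\cap[0,N]|\ge(N+1)/2$ for every $N\in\Z_+$.

If $f\in\calD_{0,\calN}$ vanishes on $\Lambda$ and $0\le n<m$, then
$$
0=\frac1{q_m}\sum_{\omega^{q_m}=1}\overline\omega^{\,n}f(r_m\omega)
=\wh f(n)r_m^n+\sum_{\substack{j>M_m\\ j\equiv n\bmod q_m}}\wh f(j)r_m^j.
$$
Hence $|\wh f(n)|\le\|f\|_0/m$, and letting $m\to\infty$ gives $f=0$. Finally, partial summation yields $\|k^\alpha_{\calN,\lambda}\|_\alpha^2\ge\frac12\|k^\alpha_{\Z_+,\lambda}\|_\alpha^2$. The right-hand side is independent of $\calN$ and tends to infinity as $|\lambda|\to1$, which proves the last assertion.
\end{proof}

\section{Scattered sets}

\subsection{A local description and examples}

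Call $\calM\subseteq\Z_+$ \emph{$\alpha$-thin} if $S_\alpha(u,\calM)<\infty$ for some trigonometric polynomial $u$ with only finitely many zeros in $\Z_+$. Subsets of thin sets are thin. So are finite unions, since we may multiply the corresponding polynomials.

\begin{proposition}\label{prop:thin}
A non-empty set $\calM$ fails to be $\alpha$-rich if and only if $\calM\cap C$ is non-empty and $\alpha$-thin for some residue class $C$. Moreover, a finite union of $\alpha$-scattered sets is $\alpha$-scattered.
\end{proposition}

\begin{proof}
Suppose that $\calM\cap C$ is non-empty and thin, with polynomial $u$. Take $v=1_C$ if $\calM\cap C$ is finite, and $v=u1_C$ otherwise. Then $0<S_\alpha(v,\calM)<\infty$, so $\calM$ is not rich.

Conversely, suppose that $S_\alpha(u,\calM)<\infty$ and that $u(a)\ne0$ for some $a\in\calM$. Let $C=a+q\Z$, with $q$ admissible for the bases of $u$. By Theorem \ref{thm:SML}, $u1_C+1-1_C$ has finitely many zeros in $\Z_+$. It agrees with $u$ on $C$, so $\calM\cap C$ is thin.

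Finally, suppose that $\calM=A\cup B$ is rich, with $A$ and $B$ scattered and $A\ne\emptyset$. Choose $C$ so that $A\cap C$ is non-empty and thin. As $\calM\cap C$ is not thin, $B\cap C$ is non-empty. So there is a residue class $C'\subseteq C$ for which $B\cap C'$ is non-empty and thin. Then $\calM\cap C'$ is non-empty and thin, a contradiction.
\end{proof}

The nested interval argument in the next lemma is classical; see \cite{Egg,ET} and \cite[Lemma 3.2]{MS}.

\begin{lemma}\label{lem:gaps}
If $\sum(n_k/n_{k+1})^p<\infty$ for some $p>0$, then $\{n_k\}$ is $0$-thin.
\end{lemma}

\begin{proof}
For large $k$ we have $n_{k+1}>4n_k$. The intervals $[j/n_k,\,j/n_k+4/n_{k+1}]$, $j\in\Z$, are then disjoint, and each contains at least two intervals of the next generation. So there are uncountably many $\theta$ with $\dist(n_k\theta,\Z)\le4n_k/n_{k+1}$ for all large $k$. Choose an irrational one, and take $u(n)=(1-e^{2\pi in\theta})^m$ with $m\in\N$ and $2m\ge p$.
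\end{proof}

Thus $\alpha$-sparse sets are $\alpha$-thin, and by Proposition \ref{prop:thin}, locally $\alpha$-sparse sets are $\alpha$-scattered. So Theorem \ref{thm:scattered} contains \cite[Theorem 1.2]{MS}. The following sets are scattered without being locally sparse.

\begin{enumerate}[wide,labelindent=0pt,itemsep=6pt,topsep=6pt]
\item \emph{Integers with at most $r$ prime factors}, where $r\ge1$ and factors are counted with multiplicity. If $n$ has exactly $j$ prime factors, it is the only such positive integer in $n\Z$. So our set is a union of $r+1$ scattered sets, and is $\alpha$-scattered for every $\alpha$. Local sparsity fails at $n=1$, because the reciprocals of the primes in $1+q\Z$ have infinite sum for every $q$.

\item \emph{Shrinking Bohr sets.} For $0<\eps<1$, let
$$
\calN=\{n\in\N:\;\dist(n\sqrt2,\Z)\le n^{-\eps}\}.
$$
Taking $u(n)=(1-e^{2\pi in\sqrt2})^m$ with $2m\eps>1$ shows that $\calN$ is $\alpha$-thin for every $\alpha$. The first $N$ multiples of a quadratic irrational have discrepancy $O(N^{-1}\log N)$ \cite[Chapter 2, Theorem 3.4]{KN}. So each residue class contains $\gtrsim N^{1-\eps}$ elements of $\calN\cap[N,2N]$ for large $N$. For $\alpha\le1-\eps$, therefore, no residue class meets $\calN$ in an $\alpha$-sparse set.
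\end{enumerate}

\subsection{Proof of Theorem \ref{thm:scattered}}

As in \cite{MS}, we place finite sets on circles of rapidly increasing radii and combine rotations of $f$. Here the rotations need not be rational. We first reduce to countably many of them, by an argument of Cantor--Bendixson type.

\begin{lemma}\label{lem:countable}
If $\calN$ is $\alpha$-scattered, there are trigonometric polynomials $u_1,u_2,\dots$ such that every non-empty $\calM\subseteq\calN$ satisfies $0<S_\alpha(u_l,\calM)<\infty$ for some $l$.
\end{lemma}

\begin{proof}
Define sets $\calN_\xi$ by transfinite recursion, starting from $\calN_0=\calN$ and taking intersections at limit ordinals. If $\calN_\xi\ne\emptyset$, choose a trigonometric polynomial $v_\xi$ with $0<S_\alpha(v_\xi,\calN_\xi)<\infty$, and put
$$
\calN_{\xi+1}=\{n\in\calN_\xi:\;v_\xi(n)=0\}.
$$
Each such step removes an integer, so we reach the empty set at a countable ordinal. Given a non-empty $\calM\subseteq\calN$, the first ordinal whose set does not contain $\calM$ is a successor $\xi+1$. Then $\calM\subseteq\calN_\xi$ and $v_\xi$ does not vanish identically on $\calM$, so $0<S_\alpha(v_\xi,\calM)<\infty$. Any sequence $\{u_l\}$ containing all the $v_\xi$ will do.
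\end{proof}

\begin{lemma}\label{lem:circles}
If $\calN$ is $\alpha$-scattered, there are non-empty finite sets $\Gamma_m\subseteq\T$ with the following property. If $0<r_m<1$, $r_m\to1$, and $f\in\calD_{\alpha,\calN}$ satisfies
\begin{equation}\label{eq:decay}
\max_{\zeta\in\Gamma_m}|f(r_m\zeta)|\to0,\qquad m\to\infty,
\end{equation}
then $f=0$.
\end{lemma}

\begin{proof}
With $u_l$ as in Lemma \ref{lem:countable}, let $\Gamma_m$ consist of all products $\zeta\omega$, where $\omega^m=1$ and $\zeta$ is a base of one of $u_1,\dots,u_m$. Suppose that $f\ne0$ satisfies \eqref{eq:decay}. Choose $u_l(n)=\sum_jc_j\zeta_j^n$ with $0<S_\alpha(u_l,\supp\wh f)<\infty$, and put
$$
F(z)=\sum_jc_jf(\zeta_jz)=\sum_nu_l(n)\wh f(n)z^n.
$$
Then $F\ne0$. By Cauchy--Schwarz its coefficients are absolutely summable, so $F$ is uniformly continuous on $\overline\D$. But \eqref{eq:decay} gives $\max_{\omega^m=1}|F(r_m\omega)|\to0$. Hence $F$ vanishes on $\T$, a contradiction.
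\end{proof}

To obtain stability, we replace each point by a small cluster.

\begin{proof}[Proof of Theorem \ref{thm:scattered}]
Take $\Gamma_m$ from Lemma \ref{lem:circles} and put $K_m=\sum_{j\le m}j|\Gamma_j|$. Choose $r_m<1$ with
$$
r_m\ge t_{K_m},\qquad m^m(1-r_m)^{1/2}<1/m.
$$
Set $\sigma_m=(1-r_m)^{1/m}$, so that $m\sigma_m<1$. For $\zeta\in\Gamma_m$, consider the cluster
$$
w_{m,\zeta,l}=\zeta\,\frac{r_m+l\sigma_m}{1+r_ml\sigma_m},\qquad0\le l<m.
$$
These points have modulus at least $r_m$, and $w_{m,\zeta,0}=r_m\zeta$. By the M\"obius invariance of $\rho$, their mutual distances are at least $\sigma_m$, and they lie within distance $(m-1)\sigma_m$ of $r_m\zeta$. Let $\Lambda=\{\lambda_k\}$ list all the clusters in order of $m$. Then $|\lambda_k|\ge t_k$ for every $k$.

Let $\wt\Lambda$ satisfy \eqref{eq:pert}; this includes the case $\wt\Lambda=\Lambda$. Let $f\in\calD_{\alpha,\calN}$ vanish on $\wt\Lambda$. Since $(1-r_m)^\eps=o(\sigma_m)$, for large $m$ every $w_{m,\zeta,l}$ is at distance less than $\sigma_m/2$ from a zero of $f$. So, for each $\zeta\in\Gamma_m$, the function $f$ has $m$ distinct zeros within distance $m\sigma_m$ of $r_m\zeta$. Let $B$ be the Blaschke product with these zeros. As $\|f/B\|_0=\|f\|_0$, we have
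$$
|f(r_m\zeta)|\le\frac{|B(r_m\zeta)|\,\|f\|_0}{(1-r_m)^{1/2}}
\le\frac{(m\sigma_m)^m\|f\|_0}{(1-r_m)^{1/2}}\le\frac{\|f\|_0}m.
$$
Lemma \ref{lem:circles} now gives $f=0$.

Finally, let $\alpha=1$. Cauchy--Schwarz gives $(1-|z|^2)|f'(z)|\le\|f\|_1$. By the density of polynomials, $(1-|z|^2)|f'(z)|\to0$ as $|z|\to1$. If $f$ has zeros $\mu_k$ with $\sup_k\rho(\mu_k,\lambda_k)<1$, then integrating $f'$ along the hyperbolic geodesic from $\mu_k$ to $\lambda_k$ shows that $f(\lambda_k)\to0$. So \eqref{eq:decay} holds again, and $f=0$.
\end{proof}

\subsection{Sharpness of the perturbation condition}

Let $\calP$ be the set of primes, which is $\alpha$-scattered for every $\alpha$.

\begin{proposition}\label{prop:sharp}
Let $0\le\alpha<1$. Let $\eta:(0,1]\to(0,1)$ be non-decreasing, with $\eta(\delta)/\delta^\eps\to\infty$ as $\delta\to0$ for every $\eps>0$. Then there is an increasing sequence $\{t_k\}\subseteq(0,1)$ with the following property. If $t_k\le|\lambda_k|<1$ for all $k$, there are $\mu_k\in\D$ with $\rho(\mu_k,\lambda_k)\le\eta(1-|\lambda_k|)$ such that $(\{\mu_k\},\calP)$ is not a uniqueness pair for $\calD_\alpha$.
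\end{proposition}

\begin{proof}
Replacing $\eta$ by a smaller function, we may assume that $\eta(\delta)\le1/\log(e^2/\delta)\le1/2$. Let $p_1<p_2<\cdots$ be the primes. We will choose $t_k\ge1-1/p_k$. In particular, we may rearrange $\{\lambda_k\}$ so that $\delta_k=1-|\lambda_k|$ is non-increasing; this preserves the inequalities $|\lambda_k|\ge t_k$. Put
$$
\eta_k=\eta(\delta_k),\qquad\gamma=(1-\alpha)/2,\qquad\kappa_\mu=k^\alpha_{\calP,\mu}.
$$
At stage $k$ of the construction, $A\preceq B$ means that $A\le\eta_k^{-C}B$, where $C$ depends only on $k$ and $\alpha$. This notation absorbs constants depending on $k$ and $\alpha$, as well as powers of $\log(1/\delta_k)$ and of $1/\eta_j$ for $j\le k$.

\emph{Step 1: choice of the points.} Suppose that $\mu_1,\dots,\mu_{k-1}$ have been chosen, and let $V$ be the span of their kernels. We claim that there is $\mu_k$ with $|\mu_k|\le|\lambda_k|$, $\rho(\mu_k,\lambda_k)\le\eta_k$ and
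\begin{equation}\label{eq:dk}
d_k:=\dist(\kappa_{\mu_k},V)\succeq\delta_k^{-\gamma}.
\end{equation}
Put $h=\eta_k\delta_k/k$ and $\nu_l=\lambda_ke^{-lh}$ for $0\le l<k$. Then $\rho(\nu_l,\lambda_k)\le lh/\delta_k\le\eta_k$. Since $\dim V<k$, there are $c_l$ with $\sum|c_l|=1$ such that $g=\sum c_l\kappa_{\nu_l}$ is orthogonal to $V$. Let $R(X)=\sum c_lX^l$. As $\delta_k\le1/2$,
$$
\|g\|_\alpha^2=\sum_{p\in\calP}\frac{|\lambda_k|^{2p}|R(e^{-hp})|^2}{(p+1)^\alpha}
\gtrsim\delta_k^\alpha\sum_{p\in\calP,\ p\le1/\delta_k}|R(e^{-hp})|^2.
$$
Let $m\ge1$ be the largest integer with $p_{km}\le1/\delta_k$. Chebyshev's estimate gives $m\succeq1/\delta_k$. For each $1\le j\le m$, the $k$ numbers $\exp(-hp_{j+lm})$, $0\le l<k$, lie in $[1/e,1]$ and have mutual distances at least $mh/e\succeq1$. By Lagrange interpolation, $|R|\succeq1$ at one of them. These $m$ groups of primes are disjoint, so $\|g\|_\alpha^2\succeq m\delta_k^\alpha\succeq\delta_k^{-2\gamma}$. Since
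$$
\|g\|_\alpha=\dist(g,V)\le\max_l\dist(\kappa_{\nu_l},V),
$$
one of the $\nu_l$ can be taken as $\mu_k$.

\emph{Step 2: construction of the function.} The Gram--Schmidt process applied to the kernels gives the orthonormal functions
$$
\phi_k=\frac1{d_k}\Big(\kappa_{\mu_k}-\sum_{j<k}\overline{\phi_j(\mu_k)}\,\phi_j\Big).
$$
We have $\|\kappa_{\mu_k}\|_\infty\le\sum_n|\lambda_k|^n(n+1)^{-\alpha}\lesssim\delta_k^{-2\gamma}$. Since $\delta_j\ge\delta_k$ for $j<k$, induction and \eqref{eq:dk} give
$$
\|\phi_k\|_\infty\le\frac1{d_k}\Big(\|\kappa_{\mu_k}\|_\infty+\sum_{j<k}\|\phi_j\|_\infty^2\Big)\preceq\delta_k^{-\gamma}.
$$
Let $f_0(z)=z^2$, and let $f_k$ be the projection of $f_0$ onto the orthogonal complement of $\phi_1,\dots,\phi_k$. Then
$$
f_k=f_{k-1}-\frac{f_{k-1}(\mu_k)}{d_k}\,\phi_k.
$$
A second induction gives $\|f_k\|_\infty\preceq1$. Consequently
$$
\|f_k-f_{k-1}\|_\alpha\le\eta(\delta_k)^{-C_k}\delta_k^\gamma,
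$$
where $C_k$ depends only on $k$ and $\alpha$. By the assumption on $\eta$, we can fix $t_k$ in advance so that the right-hand side is at most $2^{-k-1}$ whenever $\delta_k\le1-t_k$. Then $f_k$ converges in $\calD_{\alpha,\calP}$ to a function of norm at least $1/2$ which vanishes at every $\mu_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gaps}}

The first assertion follows from Lemma \ref{lem:gaps} and Proposition \ref{prop:thin}. For the second we choose the set at random, an approach familiar from Katznelson's work on density in the Bohr group \cite{Kat}. We use Nazarov's form of Tur\'an's lemma \cite{Naz}: if $F(x)=\sum_{j=1}^Lb_je^{2\pi i\beta_jx}$ with real $\beta_j$, and $E$ is a subset of positive measure of an interval $I$, then
\begin{equation}\label{eq:nazarov}
\sup_I|F|\le\big(C|I|/|E|\big)^{L-1}\sup_E|F|,
\end{equation}
where $C$ is an absolute constant.

\begin{proof}[Proof of the second assertion]
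Suppose that $\sum g_k^{-p}=\infty$ for every $p$. Then $\liminf\log g_k/\log k=0$. Put $N_1=2$ and $N_{k+1}=2\lceil g_k\rceil N_k$. We have $N_k\ge2^k$, and since $g_k$ is non-decreasing,
\begin{equation}\label{eq:entropy}
\log N_K=o(K\log K)
\end{equation}
as $K\to\infty$ through some infinite set. From now on $K$ is a large element of this set.

Choose the integers $n_k\in[N_k,2N_k)$ independently and uniformly, so that $n_{k+1}/n_k\ge g_k$. For $L\ge2$, let $\calU_L$ be the class of trigonometric polynomials
$$
u(n)=\sum_{j=1}^Lc_je^{2\pi i\theta_jn},\qquad|c_j|\le L,\quad0\le\theta_j\le1,
$$
such that among any $L$ consecutive integers there is one where $|u|\ge1$. By \eqref{eq:window}, every non-zero trigonometric polynomial has a scalar multiple in some $\calU_L$. It suffices to prove, for each fixed $L$, that with probability tending to $1$,
\begin{equation}\label{eq:goal}
\inf_{u\in\calU_L}\sum_{K/2<k\le K}|u(n_k)|^2\ge\frac{\sqrt K}{16L}.
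\end{equation}
Indeed, almost surely \eqref{eq:goal} then holds for infinitely many $K$, for every $L$, and so $\{n_k\}$ is $0$-rich. Below, constants may depend on $L$, the index $k$ ranges over $(K/2,K]$, and $Q=\lfloor K^{1/(2L)}\rfloor$.

\emph{Step 1: a single polynomial.} Let $u\in\calU_L$. Apply Dirichlet's simultaneous approximation theorem and multiply the denominator by $L$. This gives a multiple $q\le LQ^L\le L\sqrt K$ of $L$, and numbers $\beta_j\equiv q\theta_j\pmod1$ with $|\beta_j|\le L/Q$. Let $G_u$ be the union of the classes $a+q\Z$ with $0\le a<q$ and $|u(a)|\ge1$. There are at least $q/L$ such classes. We claim that
\begin{equation}\label{eq:small}
\mathbb P\big(n_k\in G_u,\ |u(n_k)|\le2/Q\big)\lesssim Q^{-1/L}.
\end{equation}
For $a$ as above, put $F(x)=\sum_jc_je^{2\pi i(\theta_ja+\beta_jx)}$. Then $F(m)=u(a+qm)$ for $m\in\Z$, $|F(0)|\ge1$, and $|F'|\lesssim1/Q$. Let $M=\lceil2N_k/q\rceil$, and let $E$ be the union of the intervals $[m,m+1]$ over the integers $0\le m<M$ with $|F(m)|\le2/Q$. On $E$ we have $|F|\lesssim1/Q$. So \eqref{eq:nazarov}, with $I=[0,M]$, gives $|E|\lesssim MQ^{-1/L}$. Summing over $a$ and using $qM\le3N_k$ proves \eqref{eq:small}.

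\emph{Step 2: residue classes.} Let $G$ be any union of at least $q/L$ classes modulo some $q\le L\sqrt K$. Since $N_k\ge q$, we have $\mathbb P(n_k\in G)\ge1/(2L)$. By Chernoff's inequality, the probability that $n_k\in G$ for fewer than $K/(8L)$ indices $k$ is at most $e^{-K/(32L)}$. There are at most $2^{L\sqrt K+1}$ such sets $G$. So, with probability tending to $1$, each of them contains $n_k$ for at least $K/(8L)$ indices.

\emph{Step 3: a net.} Divide the space of parameters $(c_j,\theta_j)_{j\le L}$ into cubes whose side is a small constant multiple of $1/(QN_K)$, and choose an element of $\calU_L$ from each cube that contains one. We obtain a non-random set $\calV\subseteq\calU_L$, with $|\calV|\lesssim(QN_K)^{3L}$, such that every $u\in\calU_L$ is within $1/Q$ of some $v\in\calV$ at all integers in $[0,2N_K]$.

For fixed $v\in\calV$, by independence, the probability that the event in \eqref{eq:small} occurs for $v$ at $K/(16L)$ or more indices is at most
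$$
2^K\big(C'Q^{-1/L}\big)^{K/(16L)}\le e^{-cK\log K}
$$
for some constants $C',c>0$. By \eqref{eq:entropy}, $\log|\calV|=o(K\log K)$. So, with probability tending to $1$, this happens for no $v\in\calV$.

When the conclusions of Steps 2 and 3 both hold, each $v\in\calV$ satisfies $|v(n_k)|>2/Q$ for at least $K/(16L)$ indices. Hence each $u\in\calU_L$ satisfies $|u(n_k)|>1/Q$ for at least that many. Since $Q^2\le\sqrt K$, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
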